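# Square MRD codes with a rank error-correcting pair are Gabidulin codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank error-correcting pairs were proposed by Martínez-Peñas and Pellikaan as a general decoding method for matrix codes, including codes that are linear only over the base field. We determine which square maximum rank distance (MRD) codes the method decodes. Let an $\mathbb F_q$-linear MRD code of $m\times m$ matrices have minimum distance $2t+1\ge5$. We prove that it has a $t$-rank error-correcting pair whose locator code has dimension divisible by $m$ if, and only if, it is equivalent to a generalized Gabidulin code. No linearity over an extension field is assumed, and there is no restriction on $q$. The result follows from an analogue of Vosper's theorem for products of matrix spaces. We also settle the case $t=1$, and we show that the characterization is false for rectangular matrices.

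## 1 Introduction

An error-correcting pair, in the sense of Pellikaan [13] and Kötter [8], consists of two auxiliary codes whose coordinatewise product is orthogonal to a given code. Such a pair reduces decoding to linear algebra. Pellikaan [14] raised the question of which optimal codes have one. Márquez-Corbella and Pellikaan [11] proved that an MDS code of distance $2t+1$ with a $t$-error-correcting pair is a generalized Reed–Solomon code. A closely related theorem is due to Mirandola and Zémor [12].

Martínez-Peñas and Pellikaan [10] carried the method over to the rank metric. One of their aims was to decode codes that are linear only over $\mathbb F_q$, and their pairs of type II are designed for this purpose. Their optimal examples are the generalized Gabidulin codes [4, 5, 9]. Pairs have since been used for codes over other Galois extensions [1], and further families of MRD codes have been found, beginning with those of Sheekey [15]. This leaves the rank-metric form of Pellikaan's question: does any other MRD code have a pair?

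The question has a difficulty with no counterpart in the Hamming metric. A pair of type II is just two spaces of matrices. Before we can recognize a Gabidulin code, we have to construct the field $\mathbb F_{q^m}$ and a generator of its Galois group from these spaces. The criterion of Horlemann-Trautmann and Marshall [7] starts from an $\mathbb F_{q^m}$-linear code, so it cannot supply this step.

We answer the question for square matrices, for pairs $(\mathcal A,\mathcal B)$ in which $m$ divides $\dim\mathcal A$. This condition already appears in [10, Section 6], and it holds for every pair that comes from a pair of type I. The definition in [10] also allows $mt<\dim\mathcal A<m(t+1)$, and we do not settle that case. Our results classify pairs and do not provide a new decoding algorithm.

The proof adapts Hamidoune's isoperimetric method [6]. Linear versions of that method were developed for field extensions by Bachoc, Serra and Zémor [2], and for algebras by Beck and Lecouvey [3]. The symmetric use of three factors is also familiar from additive combinatorics. What makes the method work in a full matrix algebra is an inequality in which dimensions are rounded up to multiples of $m$. It forces the minimal extremal spaces to be fields of degree exactly $m$.

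The paper is organized as follows. Section 3 gives lower bounds on the dimension of a product. Section 4 constructs the extension field. Section 5 proves the analogue of Vosper's theorem [16] (Theorem 1), and Section 6 classifies square MRD codes with a pair (Theorem 2). Section 7 gives rectangular MRD codes that have a pair and are not Gabidulin codes (Theorem 3).

## 2 Preliminaries

Fix a prime power $q$, and put $\mathbb M=\mathbb F_q^{m\times m}$. Codes are $\mathbb F_q$-linear spaces of matrices, and dimensions are over $\mathbb F_q$ unless indicated. Two codes $\mathcal C$ and $\mathcal C'$ are *equivalent* if $\mathcal C'=P\mathcal CQ$ for invertible $P$ and $Q$. The product $\mathcal B\mathcal A$ is the span of the matrices $BA$ with $B\in\mathcal B$ and $A\in\mathcal A$.

We write $d_R$ for minimum rank distance and $\mathcal D^*$ for the dual with respect to $\operatorname{Tr}(XY^T)$. For $\mathcal D\subseteq\mathbb M$ it is convenient to use
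$$\mathcal D^\circ=(\mathcal D^*)^T=\{X\in\mathbb M\mid \operatorname{Tr}(DX)=0\text{ for all }D\in\mathcal D\}.$$

We use two results of Delsarte [4]. A nonzero code $\mathcal D\subseteq\mathbb F_q^{m\times n}$, with $n\le m$, satisfies the Singleton bound $\dim\mathcal D\le m(n-d_R(\mathcal D)+1)$. It is called MRD if equality holds, and the dual of a proper MRD code is MRD. An MRD code of dimension $km$ is said to have *level* $k$.

A code $\mathcal D\subseteq\mathbb M$ is *$k$-transitive* if $\mathcal D^*$ contains no nonzero matrix of rank at most $k$. Equivalently, any $k$ independent vectors can be sent to arbitrary vectors by some member of $\mathcal D$. The property is preserved by transposition, and it implies
$$\dim X\mathcal D,\ \dim\mathcal DX\ \ge\ m\min\{\operatorname{Rk}X,k\}\qquad\text{for all }X\in\mathbb M. \tag{1}$$
A square MRD code of level $k$ is $k$-transitive and has minimum distance $m-k+1$.

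**Definition 1** ([10]). Let $\mathcal A,\mathcal C\subseteq\mathbb F_q^{m\times n}$ and $\mathcal B\subseteq\mathbb M$. Then $(\mathcal A,\mathcal B)$ is a *$t$-rank error-correcting pair* ($t$-RECP) of type II for $\mathcal C$ if:

1. $\mathcal B\mathcal A\subseteq\mathcal C^*$.
2. $\dim\mathcal A>mt$.
3. $\mathcal B$ is $t$-transitive.
4. $d_R(\mathcal A)+d_R(\mathcal C)>n$.

We call $\mathcal A$ the *locator code*.

Identify $\mathbb F_q^m$ with $L=\mathbb F_{q^m}$. The multiplication maps then form a copy of $L$ in $\mathbb M$, and the Frobenius map $\sigma$ belongs to $\mathbb M$. Every $\mathbb F_q$-subalgebra of $\mathbb M$ that contains the identity and is a field of order $q^m$ is conjugate to $L$.

For a generator $\tau$ of $\operatorname{Gal}(L/\mathbb F_q)$ and $I\subseteq\mathbb Z_m$, put
$$\mathcal M_I(\tau)=\bigoplus_{i\in I}L\tau^i,\qquad \mathcal G_k(\tau)=\mathcal M_{\{0,\ldots,k-1\}}(\tau).$$
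The square *generalized Gabidulin codes* are the codes equivalent to some $\mathcal G_k(\tau)$. They are MRD of level $k$. In length $n\le m$, the generalized Gabidulin codes are those equivalent to $\langle u,\tau u,\ldots,\tau^{k-1}u\rangle_L$, where $u\in L^n$ has $\mathbb F_q$-independent entries. This class is closed under duality [9].

The following facts are standard.

* We have $\mathcal M_{\mathbb Z_m}=\mathbb M$, $\mathcal M_I\mathcal M_J=\mathcal M_{I+J}$ and $\mathcal M_I^\circ=\mathcal M_{\mathbb Z_m\setminus(-I)}$.
* If $G$ is the Gram matrix of the trace form of $L$, then $\mathcal M_I^T=G\mathcal M_{-I}G^{-1}$.
* The spaces $L\sigma^i$ are pairwise nonisomorphic simple $L$-bimodules. Hence every subspace of $\mathbb M$ that is stable under multiplication by $L$ on both sides is some $\mathcal M_I(\sigma)$.

**Definition 2.** A triple $(\mathcal B,\mathcal A,\mathcal C)$ of codes in $\mathbb M$ is *orthogonal* if $\operatorname{Tr}(BAC)=0$ for all $B\in\mathcal B$, $A\in\mathcal A$ and $C\in\mathcal C$. It is *optimal of type $(k,l,c)$* if, in addition, its members are MRD of levels $k,l,c\ge1$ and
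$$k+l+c=m+1.$$

Both properties are preserved by cyclic rotation and by the *reversal* $(\mathcal B,\mathcal A,\mathcal C)\mapsto(\mathcal B^T,\mathcal C^T,\mathcal A^T)$. They are also preserved on passing to an *equivalent triple*
$$(P\mathcal BQ^{-1},\ Q\mathcal AR^{-1},\ R\mathcal CP^{-1}).$$

## 3 Lower bounds on the dimension of a product

The first lemma is the square case of the distance bounds in [10, Section 6]. We include a short proof.

**Lemma 1.** *Let $(\mathcal B,\mathcal A,\mathcal C)$ be orthogonal, with $\mathcal B$ $k$-transitive and $\mathcal A$ $l$-transitive, where $k,l\ge1$. Then every nonzero $C\in\mathcal C$ has rank at least $k+l$.*

*Proof.* Let $r=\operatorname{Rk}C$. The space $\mathcal AC$ lies in $\mathcal B^\circ$, so its nonzero members have rank greater than $k$. Their rows lie in the row space of $C$. The Singleton bound and (1) give
$$m\min\{r,l\}\le\dim\mathcal AC\le m\max\{r-k,0\}.$$
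Since $r,k\ge1$, this forces $r\ge k+l$. ∎

For the rest of this section, fix an MRD code $\mathcal A\subseteq\mathbb M$ of level $l$. For a row vector $z$ and a code $\mathcal X$, write $\mathcal X_z=\{X\in\mathcal X\mid zX=0\}$.

Suppose that $z\mathcal X\ne0$. Left multiplication by $z$ then maps $\mathcal X\mathcal A$ onto $\mathbb F_q^m$, and it annihilates $\mathcal X_z\mathcal A$. Therefore
$$\dim\mathcal X\mathcal A\ge m+\dim\mathcal X_z\mathcal A. \tag{2}$$

**Lemma 2.** *Let $\mathcal X\subseteq\mathbb M$ be a nonzero code with $d_R(\mathcal X)\ge l$. Then both $\mathcal X\mathcal A$ and $\mathcal A\mathcal X$ have dimension at least*
$$m\left(\left\lceil\frac{\dim\mathcal X}{m}\right\rceil+l-1\right). \tag{3}$$

*Proof.* By transposition it suffices to treat $\mathcal X\mathcal A$. If $\dim\mathcal X\le m$, apply (1) to one nonzero member of $\mathcal X$. Otherwise, choose $z$ with $z\mathcal X\ne0$. Then
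$$0<\dim\mathcal X-m\le\dim\mathcal X_z<\dim\mathcal X,$$
and the claim follows from (2) by induction on $\dim\mathcal X$. ∎

We shall need to add codes together, which can destroy their minimum distance. Duality lets us drop the distance hypothesis.

**Proposition 1.** *If $\mathcal X\subseteq\mathbb M$ contains an invertible matrix and $\mathcal X\mathcal A\ne\mathbb M$, then $\dim\mathcal X\mathcal A$ is at least the number in (3). In particular,*
$$\dim\mathcal X\mathcal A\ge\dim\mathcal X+(l-1)m.$$

*Proof.* Put $\mathcal Y=(\mathcal X\mathcal A)^\circ\ne0$ and $y=\lceil\dim\mathcal Y/m\rceil$. If $X\in\mathcal X$ is invertible, then $\mathcal YX\subseteq\mathcal A^\circ$, so $d_R(\mathcal Y)>l$. Lemma 2 gives $\dim\mathcal A\mathcal Y\ge m(y+l-1)$.

Since $\mathcal X\subseteq(\mathcal A\mathcal Y)^\circ$, we obtain $\lceil\dim\mathcal X/m\rceil\le m-y-l+1$. Hence
$$\dim\mathcal X\mathcal A=m^2-\dim\mathcal Y\ge m(m-y)\ge m\left(\left\lceil\frac{\dim\mathcal X}{m}\right\rceil+l-1\right).\qquad∎$$

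## 4 Tight spaces and extension fields

We keep the MRD code $\mathcal A$ of level $l$ fixed.

**Definition 3.** A code $\mathcal X\subseteq\mathbb M$ is *tight* if it contains an invertible matrix and
$$\dim\mathcal X\mathcal A=\dim\mathcal X+(l-1)m<m^2.$$

By Proposition 1, the dimension of a tight code is a multiple of $m$. Left multiplication by an invertible matrix preserves tightness.

**Lemma 3.** *Let $\mathcal X_1$ and $\mathcal X_2$ be tight, with $\dim\mathcal X_1+\dim\mathcal X_2\le m(m-l+1)$. If $\mathcal X_1\cap\mathcal X_2$ contains an invertible matrix, then it is tight.*

*Proof.* Write $\mathcal I=\mathcal X_1\cap\mathcal X_2$ and $\mathcal S=\mathcal X_1+\mathcal X_2$. We have $\mathcal I\mathcal A\subseteq\mathcal X_1\mathcal A\cap\mathcal X_2\mathcal A$ and $\mathcal S\mathcal A=\mathcal X_1\mathcal A+\mathcal X_2\mathcal A$. Thus
$$\dim\mathcal I\mathcal A+\dim\mathcal S\mathcal A\le\dim\mathcal I+\dim\mathcal S+2(l-1)m. \tag{4}$$
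Since $\dim\mathcal I\mathcal A\ge lm$, the hypothesis gives $\dim\mathcal S\mathcal A\le m(m-1)$. So Proposition 1 applies to both $\mathcal I$ and $\mathcal S$. By (4), it holds with equality for both. ∎

**Lemma 4.** *A $1$-transitive code $\mathcal X\subseteq\mathbb M$ of dimension $jm$ contains at least $q^m+q^{(j-1)m}-2$ invertible matrices. In particular, every square MRD code contains an invertible matrix.*

*Proof.* For each $z\ne0$, the space $\mathcal X_z$ has dimension $(j-1)m$. Every singular member of $\mathcal X$ lies in one of these $q^m-1$ spaces. The number of invertible members is therefore at least
$$q^{jm}-1-(q^m-1)(q^{(j-1)m}-1)=q^m+q^{(j-1)m}-2.\qquad∎$$

We can now construct the field.

**Proposition 2.** *Let $(\mathcal B,\mathcal A,\mathcal C)$ be optimal of type $(k,l,c)$, with $k\le c$. Then there is a subfield $K\subseteq\mathbb M$ of order $q^m$, containing the scalar matrices, such that*
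$$\mathcal BK=\mathcal B\qquad\text{and}\qquad K\mathcal A=\mathcal A.$$

*Proof.* The code $\mathcal C^\circ$ contains $\mathcal B\mathcal A$ and has dimension $(k+l-1)m<m^2$. By Lemma 4 and Proposition 1, $\mathcal B$ is tight and $\mathcal B\mathcal A=\mathcal C^\circ$.

Choose a tight subcode $\mathcal X\subseteq\mathcal B$ of least dimension, say $jm$. Choose an invertible $X_0\in\mathcal X$ and put $\mathcal K=X_0^{-1}\mathcal X$. This code is tight and contains the identity, and it has no proper tight subcode. Since $2k\le k+c\le m$, we also have
$$d_R(\mathcal K)\ge m-k+1>m/2,\qquad d_R(\mathcal K)\ge l. \tag{5}$$

Let $K=\{X\in\mathbb M\mid X\mathcal K\subseteq\mathcal K\}$. It is a subalgebra of $\mathbb M$ contained in $\mathcal K$. Two matrices of rank greater than $m/2$ have nonzero product, so $K$ has no zero divisors. By Wedderburn's theorem, $K$ is a field. It acts on $\mathbb F_q^m$, so $|K|\le q^m$.

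We claim that every invertible $X\in\mathcal K$ lies in $K$. The tight codes $\mathcal K$ and $X\mathcal K$ both contain $X$. Their dimensions add up to
$$2jm\le(k+c)m=(m-l+1)m.$$
By Lemma 3, their intersection is tight. Minimality gives $X\mathcal K=\mathcal K$, as claimed.

Next we show that $\mathcal K$ is $1$-transitive. Let $z\ne0$, so that $z\mathcal K\ne0$. If $\mathcal K_z\ne0$, then (2), (5) and Lemma 2 give
$$(j+l-1)m=\dim\mathcal K\mathcal A\ge m+\dim\mathcal K_z+(l-1)m.$$
Thus $\dim\mathcal K_z\le(j-1)m$, and this also holds if $\mathcal K_z=0$. Hence $z\mathcal K=\mathbb F_q^m$ for every $z\ne0$, which is $1$-transitivity.

Lemma 4 and the claim now give
$$q^m+q^{(j-1)m}-2\le|K|-1\le q^m-1.$$
Therefore $j=1$, $|K|=q^m$ and $\mathcal K=K$. Tightness says that $\dim K\mathcal A=lm$, so $K\mathcal A=\mathcal A$.

Finally, $(\mathcal BK)\mathcal A=\mathcal B\mathcal A$. Proposition 1 gives $\dim\mathcal BK\le km$, so $\mathcal BK=\mathcal B$. ∎

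## 5 Products of minimum dimension

An *interval* in $\mathbb Z_m$ is a set of consecutive residues. We first classify optimal triples.

**Proposition 3.** *Every optimal triple of type $(k,l,c)$, with $k,l,c\ge2$, is equivalent to*
$$\big(\mathcal G_k(\tau),\ \mathcal G_l(\tau),\ \mathcal G_c(\tau)\,\tau\big)$$
*for some generator $\tau$ of $\operatorname{Gal}(L/\mathbb F_q)$.*

*Proof.* It suffices to find an equivalent triple whose three members have the form $\mathcal M_I(\tau)$, with one common $\tau$ and with each $I$ an interval. We can then shift the first two intervals to start at zero, and the third member is determined by $\mathcal C=(\mathcal B\mathcal A)^\circ$.

This interval property is invariant under rotation and reversal. We may therefore assume that $k\le l\le c$. Then $2l\le l+c\le m-1$, so
$$d_R(\mathcal B)\ge d_R(\mathcal A)=m-l+1>m/2. \tag{6}$$

**Step 1: passing to a subset of $\mathbb Z_m$.** Proposition 2 gives a field $K_1$ with $\mathcal BK_1=\mathcal B$ and $K_1\mathcal A=\mathcal A$. Since $k\le l$, it also applies to the reversed triple, where it gives a field $K_2$ with $K_2\mathcal B=\mathcal B$.

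Passing to an equivalent triple, we may assume that $K_1=K_2=L$. Thus
$$\mathcal B=\mathcal M_J(\sigma),\qquad |J|=k,\qquad L\mathcal A=\mathcal A.$$
For $X\subseteq\mathbb Z_m$, define
$$f(X)=\dim_L\sum_{i\in X}\sigma^i\mathcal A=\frac1m\dim\big(\mathcal M_X(\sigma)\mathcal A\big).$$
The function $f$ is integer valued, increasing and invariant under translation. It is also submodular:
$$f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y).$$
By Proposition 1,
$$f(X)\ge|X|+l-1\qquad\text{whenever }X\ne\emptyset\text{ and }f(X)<m. \tag{7}$$
Call $X$ tight if $\mathcal M_X(\sigma)$ is tight, that is, if $f(X)=|X|+l-1<m$. The set $J$ is tight.

**Step 2: there is a tight set with two elements.** Among the tight subsets of $J$ with at least two elements, choose $T$ of least size $r$.

Let $s\ne0$. If $|T\cap(T+s)|\ge2$, then Lemma 3 and minimality give $T+s=T$. In that case $\mathcal B$ contains a matrix $\sigma^i\sum_{h\in\langle s\rangle}\sigma^h$. This is a nonzero map into a proper subfield of $L$, so its rank is at most $m/2$, contrary to (6). Hence
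$$|T\cap(T+s)|\le1\quad\text{for all }s\ne0. \tag{8}$$
In particular, the differences of distinct elements of $T$ are all different, so $m\ge r^2-r+1$.

Suppose that $r\ge3$. After translating $T$, take distinct elements $0,a,b\in T$. By (8), the pairwise intersections of $T$, $T+a$ and $T+b$ are $\{a\}$, $\{b\}$ and $\{a+b\}$. These three elements are distinct. Put
$$T_1=T\cup(T+a),\qquad T_2=T_1\cup(T+b).$$
Then $|T_2|=3r-3$ and $T_1\cap(T+b)=\{b,a+b\}$.

By minimality, $\{0,a\}$ is not tight. Since $f(\{0,a\})\le f(T)<m$, inequality (7) gives
$$f(\{b,a+b\})=f(\{0,a\})\ge l+2.$$
Applying submodularity twice, we get
$$f(T_1)\le2(r+l-1)-l=2r+l-2,$$
$$f(T_2)\le(2r+l-2)+(r+l-1)-(l+2)=3r+l-5. \tag{9}$$

We check that $m\ge3r+l-4$. If $l\ge2r-3$, this follows from
$$m=k+l+c-1\ge r+2l-1.$$
If $l\le2r-4$, it follows from $(r-3)^2\ge0$, since then
$$3r+l-4\le5r-8\le r^2-r+1\le m.$$

Thus $f(T_2)<m$, and (7) gives $f(T_2)\ge3r+l-4$. This contradicts (9), so $r=2$. We have found $\tau=\sigma^s\ne1$ such that
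$$\dim_L(\mathcal A+\tau\mathcal A)=l+1.$$

**Step 3: the code $\mathcal A$.** Put $\mathcal A_j=\mathcal A\cap\tau^{-1}\mathcal A\cap\dots\cap\tau^{-j}\mathcal A$. Then $\mathcal A_1$ has $L$-codimension one in $\mathcal A_0=\mathcal A$.

For $j\ge1$, the space $\mathcal A_{j+1}$ is the intersection of $\mathcal A_j$ and $\tau^{-1}\mathcal A_j$, both of which lie in $\tau^{-1}\mathcal A_{j-1}$. By induction, every successive $L$-codimension is at most one. So $\mathcal A_{l-1}$ contains a nonzero matrix $U$, and
$$U,\ \tau U,\ \ldots,\ \tau^{l-1}U\in\mathcal A.$$

Let $\mathbb F_{q^e}$ be the fixed field of $\tau$, so that $e\le m/2$. If the displayed matrices were dependent over $L$, their span would be stable under $\tau$. It would then contain $\operatorname{Tr}_{L/\mathbb F_{q^e}}\circ(\lambda U)$ for every $\lambda\in L$. For a suitable $\lambda$ this map is nonzero, and its rank is at most $e$, contrary to (6).

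Therefore $\mathcal A=\big(\bigoplus_{i<l}L\tau^i\big)U$. By Lemma 4, $U$ is invertible. Passing to an equivalent triple, we may take $U$ to be the identity.

The maps $1,\tau,\ldots,\tau^{l-1}$ are distinct, so $l\le m/e$. Choose $l-1$ elements of $L$ that are independent over $\mathbb F_{q^e}$. Vanishing on them imposes $l-1$ conditions that are linear over $L$, so some nonzero member of $\mathcal A$ vanishes on all of them.

This member is $\mathbb F_{q^e}$-linear, so its kernel has dimension at least $(l-1)e$. As $\mathcal A$ is MRD and $l\ge2$, we must have $e=1$. Hence $\tau$ generates the Galois group, and $\mathcal A=\mathcal G_l(\tau)$.

**Step 4: the other two codes.** Write $\mathcal B=\mathcal M_{J'}(\tau)$, and let $g_1,\ldots,g_k$ be the cyclic gaps between successive elements of $J'$. Tightness gives
$$\sum_{i=1}^k\min\{g_i,l\}=\big|J'+\{0,\ldots,l-1\}\big|=k+l-1<m.$$
The gaps add up to $m$, so one of them exceeds $l$. It contributes $l$ to the sum, and each remaining gap must contribute $1$. Since $l\ge2$, all the remaining gaps equal $1$.

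Thus $J'$ is an interval. The code $\mathcal C=(\mathcal B\mathcal A)^\circ$ then corresponds to an interval as well. ∎

We obtain the analogue of Vosper's theorem. Its hypotheses concern only the dual distances of the two factors.

**Theorem 1.** *Let $k,l\ge2$ with $k+l\le m-1$. Let $\mathcal B\subseteq\mathbb M$ be $k$-transitive, and let $\mathcal A\subseteq\mathbb M$ be $l$-transitive. Then*
$$\dim\mathcal B\mathcal A\ge(k+l-1)m.$$
*Equality holds if, and only if,*
$$\mathcal B=P\,\mathcal G_k(\tau)\,Q^{-1}\qquad\text{and}\qquad\mathcal A=Q\,\mathcal G_l(\tau)\,R$$
*for some invertible $P,Q,R$ and some generator $\tau$ of $\operatorname{Gal}(L/\mathbb F_q)$.*

*Proof.* Put $\mathcal C=(\mathcal B\mathcal A)^\circ$ and $c=m+1-k-l\ge2$. Lemma 1 and the Singleton bound give $\dim\mathcal C\le cm$, which is the stated inequality.

Suppose that equality holds. Then $\mathcal C$ is MRD of level $c$, and hence $c$-transitive. Lemma 1, applied to rotations of $(\mathcal B,\mathcal A,\mathcal C)$, gives
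$$d_R(\mathcal B)\ge l+c=m-k+1,\qquad d_R(\mathcal A)\ge k+c=m-l+1.$$
Transitivity gives $\dim\mathcal B\ge km$ and $\dim\mathcal A\ge lm$. So both codes are MRD, of levels $k$ and $l$, and Proposition 3 applies.

The converse follows from $\mathcal G_k(\tau)\mathcal G_l(\tau)=\mathcal G_{k+l-1}(\tau)$. ∎

Taking $k=2$ gives a characterization of Gabidulin codes among all $\mathbb F_q$-linear MRD codes.

**Corollary 1.** *Let $\mathcal A\subseteq\mathbb M$ be MRD of level $l$, where $2\le l\le m-3$. Then $\mathcal A$ is a generalized Gabidulin code if, and only if, some $2$-transitive code $\mathcal B$ satisfies $\dim\mathcal B\mathcal A=\dim\mathcal A+m$.*

When $\mathcal A$ is $L$-linear and $\mathcal B=L+L\tau$, this is the condition of [7]. In Corollary 1, both $L$ and $\tau$ are part of the conclusion.

## 6 Square MRD codes with a $t$-RECP

**Theorem 2.** *Let $t\ge1$, and let $\mathcal C\subseteq\mathbb F_q^{m\times m}$ be an $\mathbb F_q$-linear MRD code with $d_R(\mathcal C)=2t+1$. Consider $t$-RECPs $(\mathcal A,\mathcal B)$ of type II in which $m$ divides $\dim\mathcal A$.*

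1. *If $t\ge2$, then $\mathcal C$ has such a pair if, and only if, it is a generalized Gabidulin code.*
2. *If $t=1$, then $\mathcal C$ has such a pair if, and only if, $K\mathcal C=\mathcal C$ for a subfield $K\subseteq\mathbb M$ of order $q^m$ containing the scalar matrices. That is, $\mathcal C$ must be equivalent to an $\mathbb F_{q^m}$-linear code.*

*Proof.* The level of $\mathcal C$ is $c=m-2t\ge1$. Suppose that $(\mathcal A,\mathcal B)$ is a pair as in the statement. Then $(\mathcal B,\mathcal A,\mathcal C^T)$ is orthogonal.

The codes $\mathcal B$ and $\mathcal C^T$ are $t$-transitive and $c$-transitive, respectively. Lemma 1 gives $d_R(\mathcal A)\ge m-t$. Since $\dim\mathcal A\ge(t+1)m$, the code $\mathcal A$ is MRD of level $t+1$.

A second application of Lemma 1 gives
$$d_R(\mathcal B)\ge(t+1)+c=m-t+1.$$
As $\dim\mathcal B\ge tm$, the code $\mathcal B$ is MRD of level $t$. Thus the triple is optimal of type $(t,t+1,c)$.

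If $t\ge2$ and $c\ge2$, Proposition 3 shows that $\mathcal C$ is a generalized Gabidulin code.

If $c=1$, apply Proposition 2 to the rotation $(\mathcal C^T,\mathcal B,\mathcal A)$. It gives $\mathcal C^TK=\mathcal C^T$ for a field $K$ of order $q^m$. Since $\dim\mathcal C=m$, we have $\mathcal C^T=C_0K$ with $C_0$ invertible. So $\mathcal C$ is equivalent to $L=\mathcal G_1(\sigma)$.

If $t=1$, apply Proposition 2 to the reversal $(\mathcal B^T,\mathcal C,\mathcal A^T)$. It gives $K\mathcal C=\mathcal C$. This proves necessity in both statements.

For sufficiency, note that if $(\mathcal A,\mathcal B)$ is a pair for $\mathcal C$, then $(\mathcal AR,P\mathcal B)$ is a pair for the code with dual $P\mathcal C^*R$. In the first statement we may therefore assume that $\mathcal C^*=\mathcal G_{2t}(\tau)$. Then $(\mathcal G_{t+1}(\tau),\mathcal G_t(\tau))$ is a pair, as in [10].

In the second statement, take $\mathcal A=\mathcal C^*$ and $\mathcal B=K^T$. Then $\mathcal B\mathcal A=\mathcal C^*$, $\dim\mathcal A=2m$, and $\mathcal B$ is $1$-transitive. Finally, $d_R(\mathcal A)+d_R(\mathcal C)=m+2$. ∎

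For $\mathbb F_{q^m}$-linear codes, [10] also defines pairs of type I. By [10, Section 5], each of them gives a pair of type II whose locator code has dimension divisible by $m$. Theorem 2 therefore applies to them with no extra hypothesis.

**Corollary 2.** *An $\mathbb F_{q^m}$-linear MRD code of length $m$ and distance $2t+1\ge5$ that has a $t$-RECP of type I is, as a matrix code, equivalent to a generalized Gabidulin code.*

**Remark 1.** Theorem 2 excludes at once every non-Gabidulin square MRD code of odd distance at least five, including the proper twisted Gabidulin codes of [15]. It does not say that these codes are hard to decode by other methods.

## 7 Rectangular MRD codes with a $t$-RECP

One might expect Theorem 2 to hold for all $n\le m$. It does not. In the following construction, $\mathcal B$ owes its transitivity to two automorphisms, neither of which generates the Galois group. The argument for this follows the idea of the Hartmann–Tzeng bound.

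**Theorem 3.** *Let $n$ be a sufficiently large multiple of $12$, and put $m=2^n-1$. There is an MRD code $\mathcal C\subseteq\mathbb F_2^{m\times n}$ of distance $15$ that has a $7$-RECP of type II with $\dim\mathcal A=8m$, and that is not a generalized Gabidulin code.*

*Proof.* Note that $105$ divides $m$. Fix a primitive element $\xi\in\mathbb F_{2^n}$.

**Step 1: choice of parameters.** There is $\eta\in\mathbb F_{2^n}\setminus\mathbb F_2$ such that $\eta=\xi^a$ and $\eta+1=\xi^b$, where
$$\gcd(a,m)=3,\qquad\gcd(b,m)=5,\qquad 7\mid a-b. \tag{10}$$

To see this, expand the indicator of (10) in characters of $\mathbb Z_m^2$, one prime at a time. The constant coefficient is $\Omega((\varphi(m)/m)^2)$. The absolute values of all the coefficients add up to $O(4^{\omega(m)})$, where $\omega(m)$ counts the prime divisors of $m$.

Each nontrivial character contributes a Jacobi sum $\sum_\eta\chi(\eta)\psi(\eta+1)$, whose absolute value is at most $2^{n/2}$. Both $m/\varphi(m)$ and $4^{\omega(m)}$ are $m^{o(1)}$. So the number of solutions is positive for large $n$.

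The element $\eta$ has order $m/3$, and hence degree $n$ over $\mathbb F_2$.

**Step 2: a family of MRD codes.** Let $L=\mathbb F_{2^m}$, and let $g$ be the minimal polynomial of $\xi$ over $\mathbb F_2$. It divides $X^m-1$. By the normal basis theorem, $U=\ker g(\sigma)\subseteq L$ has dimension $n$. Let $u\in L^n$ list a basis of $U$.

For an $\mathbb F_2$-subspace $W\subseteq\mathbb F_{2^n}$, define
$$\mathcal D_W=\big\langle\,p(\sigma)u\ \big|\ p\in\mathbb F_2[X],\ p(\xi)\in W\,\big\rangle_L\subseteq L^n.$$
The Moore matrix of $u$ is invertible. Consequently $\dim_L\mathcal D_W=\dim W$. We also have $\sigma\mathcal D_W=\mathcal D_{\xi W}$ and $\mathcal D_W+\mathcal D_{W'}=\mathcal D_{W+W'}$.

The entries of $u$ are independent over $\mathbb F_8$. To check this, identify $L\otimes\overline{\mathbb F}_2$ with the algebra of functions on $\mathbb Z_m$, so that $\sigma$ acts by translation. Then $U$ corresponds to the span of the characters $i\mapsto\zeta^i$ with $g(\zeta)=0$. The field $\mathbb F_8$ corresponds to the span of the three characters of order dividing $3$.

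The $3n$ products of these characters are distinct. Otherwise $2^j-1\equiv\pm m/3\pmod m$ for some $0\le j<n$, which is impossible for $n>2$. So $U\cdot\mathbb F_8$ has dimension $3n$, as required.

Put $W_j=\langle1,\eta,\ldots,\eta^{j-1}\rangle$. Then $\mathcal D_{W_j}$ is spanned over $L$ by the vectors $\sigma^{ai}u$ with $i<j$. The map $\sigma^a$ generates $\operatorname{Gal}(L/\mathbb F_8)$, so a nonzero polynomial of degree less than $j$ in $\sigma^a$ has a kernel of $\mathbb F_8$-dimension less than $j$. By the independence just proved, this kernel meets $U$ in $\mathbb F_2$-dimension less than $j$. Thus $\mathcal D_{W_j}$ is MRD.

**Step 3: the pair.** Let
$$\mathcal A=\mathcal D_{W_8},\qquad \mathcal S=\mathcal D_{W_{14}},\qquad \mathcal C=\mathcal S^*,$$
$$\mathcal B=\mathcal M_J(\sigma),\qquad J=\{ia+jb\mid0\le i\le4,\ 0\le j\le2\}.$$
The code $\mathcal C$ is MRD of distance $15$. Since $\eta^i(\eta+1)^jW_8\subseteq W_{14}$ for these $i$ and $j$, we have $\mathcal B\mathcal A\subseteq\mathcal S$. Also $\dim\mathcal A=8m$ and $d_R(\mathcal A)+d_R(\mathcal C)=n+8$.

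It remains to show that $\mathcal B$ is $7$-transitive. Let $v\in L^7$ have $\mathbb F_2$-independent entries, and put
$$V_{i,j}=\big\langle\sigma^{i'a+j'b}v\ \big|\ 0\le i'\le i,\ 0\le j'\le j\big\rangle_L.$$
We need $V_{4,2}=L^7$.

If $V_{4,2}$ is stable under $\sigma^a$, then it contains every $\sigma^iv$, because $0,b,2b$ cover the residues modulo $3$. The same holds if it is stable under $\sigma^b$, because $0,a,\ldots,4a$ cover the residues modulo $5$. In either case $V_{4,2}=L^7$, by Moore's determinant.

Suppose that it is stable under neither. An equality $V_{i+1,j}=V_{i,j}$ with $i<4$ would make $V_{i,j}$, and hence $V_{4,2}$, stable under $\sigma^a$. The same applies to the second index and $\sigma^b$. So the dimension increases at each of the six steps of a monotone path from $(0,0)$ to $(4,2)$. Again $V_{4,2}=L^7$.

**Step 4: the code is not Gabidulin.** Put $W=W_{14}$, and suppose that $x\in\mathbb F_{2^n}^*$ satisfies $\dim(W+xW)\le15$. Then $W\cap x^{-1}W\neq0$. So $x=p_1(\eta)/p_2(\eta)$ for coprime polynomials $p_1,p_2$ of maximum degree $\delta\le13$.

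Since $n>26$, a polynomial relation of degree at most $26$ that holds at $\eta$ holds identically. It follows that
$$W\cap x^{-1}W=\{p_2(\eta)h(\eta)\mid\deg h\le13-\delta\}.$$
This space has dimension $14-\delta$, and its dimension is at least $13$. Therefore $\delta\le1$. Moreover, $xW=W$ only if $x=1$.

The algebra $\{X\in\mathbb M\mid X\mathcal S\subseteq\mathcal S\}$ is an $L$-bimodule. It contains $\sigma^i$ exactly when $\xi^iW=W$, so it equals $L$.

If $\mathcal C$ were a generalized Gabidulin code, then so would be $\mathcal S$. The left factor of the equivalence would conjugate $L$ into the algebra above, and hence would normalize $L$. We would then have
$$\mathcal S=\langle w,\sigma^sw,\ldots,\sigma^{13s}w\rangle_L$$
for some $w\in L^n$ and some $s$ coprime to $m$. This gives $\dim(W+\xi^sW)=15$.

By the calculation above, $\xi^s$ is one of
$$\eta^{\pm1},\qquad(\eta+1)^{\pm1},\qquad\big(\eta/(\eta+1)\big)^{\pm1}.$$
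Thus $s\equiv\pm a$, $\pm b$ or $\pm(a-b)\pmod m$. By (10), none of these is coprime to $m$, a contradiction. ∎

The code $\mathcal S$ in this proof is a Gabidulin code relative to $L/\mathbb F_8$, although it is not one relative to $L/\mathbb F_2$. It remains open whether all rectangular MRD codes with a $t$-RECP, for $t\ge2$, arise from intermediate fields in this way.
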